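\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Localization and Phase Transition for\\ Interacting Edge Reinforced Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finitely many walkers that linearly reinforce the same edge weights. On any graph of bounded degree we prove exponential localization below a threshold for the initial weights that does not depend on the number of walkers. On an arbitrary graph, the walkers are almost surely recurrent if and only if a single reinforced walk is. Thus they are recurrent on $\Z^2$, and on $\Z^d$, $d\ge3$, they have a phase transition at the critical point of a single walk. On finite graphs the normalized weights converge to a limit that has a density, as Gantert, Michel and Reis conjectured in a special case.
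\end{abstract}

\section{Introduction}

The {\bf interacting edge reinforced random walks} are a system of $k$ walkers that lay one common trail on a graph $G=(V,E)$. The edges carry positive initial weights $a_e$, and the walkers are placed at vertices $o_1,\dots,o_k$. At time $t$ a \emph{schedule} names a walker $\sigma_t$. That walker crosses one of the edges at its position, picked with probability proportional to the current weight, and the edge gains one unit of weight. The schedule is a fixed sequence. We assume that it is \emph{fair}, meaning that it names each walker on a set of times of positive lower density. This includes walkers that take turns and, after conditioning on the schedule, walkers that are chosen uniformly at random or move at the rings of independent Poisson clocks.

For $k=1$ this is the linearly edge reinforced random walk (LRRW) of Coppersmith and Diaconis. It is partially exchangeable, and therefore a mixture of reversible Markov chains \cite{DF,KR}. This fact underlies the proofs of recurrence for small initial weights by Sabot and Tarr\`es \cite{ST} and by Angel, Crawford and Kozma \cite{ACK}, of transience for large weights in $d\ge3$ by Disertori, Sabot and Tarr\`es \cite{DST}, and of recurrence on $\Z^2$ by Sabot and Zeng \cite{SZ}.

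A second walker spoils the exchangeability. When a walker leaves a vertex, the total weight it sees depends on how many others are standing there, so the probability of a history depends on the order of the moves. Kovchegov \cite{Kov} proved that two walkers on $\Z$ meet infinitely often. Gantert, Michel and Reis \cite{GMR} treated any number of walkers on $\Z$, as well as two walkers on a path with three vertices. They point out that the mixture representation is lost, and that their method for recurrence is specific to $\Z$. We know of no earlier result for this system on a graph containing a cycle. In particular it was not known whether any of the three theorems just mentioned holds for two walkers. We show that all three hold for every $k$.

We begin with localization. Write $w_e(t)$ for the weight of $e$ after $t$ moves, and $W_v=\sum_{e\ni v}W_e$.

\begin{theorem}\label{T:loc}
Let the degrees of $G$ be at most $K\ge2$, and suppose that $\bar a:=\sup_ea_e\le(2K)^{-96}$. For any $k$, almost surely, the limits $W_e=\lim w_e(t)/t$ exist, are positive and sum to $1$, and
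\[
W_v\le\xi\,\big((2K)^{16}\bar a\big)^{\dist(o_1,v)}\qquad\text{for all }v,
\]
with a finite random $\xi$. Each walker makes an asymptotic fraction $W_v/2$ of its moves from $v$.
\end{theorem}

We have not tried to optimize the exponents. What matters is that the threshold involves neither $k$ nor the schedule.

The main idea is taken from \cite{ACK}. There a ratio of weights in the hidden environment is telescoped along the \emph{path of domination}, which records the edges of first entrance, and is compared with an estimator read from the trajectory. The environment shows that the estimator is accurate, the reinforcement shows that it is small, and fractional moments combine the two statements. Our system has no hidden environment, so we attach to it, at each time, the random environment of a single LRRW started from the current weights. The new observation is that in suitable variables the fractional moments of \cite{ACK} have majorants that are series with \emph{nonnegative coefficients}, and that meetings between walkers can only lower the mean of such a series.

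Several ingredients have relatives elsewhere. Our variables are the entries of a normalized form of the random Schr\"odinger operator of Sabot, Tarr\`es and Zeng \cite{STZ}. Fractional moments of path expansions go back to Aizenman and Molchanov \cite{AM}, and were used in this subject in \cite{DS,CZ}. Lemma~\ref{L:acc} is an elementary analogue of a Ward identity of \cite{DSZ}.

\subsection{Transience}

Call a walker \emph{recurrent} if it visits every vertex infinitely often, and \emph{transient} if it visits every vertex finitely often. The number of walkers turns out to have no effect on the phase diagram. Here no bound on degrees or weights is needed.

\begin{theorem}\label{T:phase}
Fix $G$, the initial weights and $k$.
\begin{enumerate}
\item[(i)] If a single LRRW is a.s.\ recurrent, then a.s.\ all $k$ walkers are recurrent.
\item[(ii)] Otherwise, with positive probability all $k$ walkers are transient.
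\end{enumerate}
\end{theorem}

With constant weights $a$, the LRRW on $\Z^2$ is a.s.\ recurrent \cite{SZ}. For $d\ge3$, Poudevigne \cite{Pou} showed that there is $a_c(d)\in(0,\infty)$ such that it is a.s.\ recurrent for $a<a_c(d)$ and a.s.\ transient for $a>a_c(d)$. We therefore obtain:

\begin{corollary*}
Let all initial weights equal $a$. On $\Z^2$ all the walkers are a.s.\ recurrent, for every $a$ and $k$. On $\Z^d$, $d\ge3$, they are a.s.\ recurrent if $a<a_c(d)$, and are all transient with positive probability if $a>a_c(d)$.
\end{corollary*}

We do not prove a zero-one law in the whole transient phase. We do get probability one when the weights are large.

\begin{theorem}\label{T:as}
For $d\ge3$ and any $k$ there is $a_1(d,k)$ such that on $\Z^d$, with constant initial weights $a\ge a_1(d,k)$, a.s.\ all the walkers are transient.
\end{theorem}

\subsection{Back to Gantert, Michel and Reis}

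For two walkers on the path with three vertices, \cite{GMR} proves that the proportion of weight on the left edge converges. For alternating walkers they show that the limit has no atoms, and they conjecture that it has a density. (They also conjecture that it is not a Beta variable, which we do not address.) The density exists on every finite graph, because the mixture representation survives up to a change of measure.

\begin{theorem}\label{T:finite}
Let $G$ be finite. Let $\Q$ be the law of $k$ walkers, with the given starting points and schedule, that move as independent Markov chains in one environment drawn from the mixing measure of the LRRW. Then the law of the system is equivalent to $\Q$. In particular $w(t)/t$ converges a.s., and the law of the limit is equivalent to Lebesgue measure on the simplex.
\end{theorem}

\subsection{Notations}

Graphs are connected and locally finite, with no loops and at least one edge. For a function $f$ on the edges we put $f_v=\sum_{e\ni v}f_e$. We fix $o=o_1$ and write $|v|=\dist(o,v)$. The law of the system is $\P$, and $\P^1$ is the law of one LRRW started at $o$. We write $(z)_n=z(z+1)\cdots(z+n-1)$. The values of $c$ and $C$ may change from line to line.

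Let $N_e(t)$ count the crossings of $e$ in the first $t$ moves, so that $w(t)=a+N(t)$. Let $D_u(t)$ count the departures from $u$, and let $n_u(t)$ be the number of walkers at $u$. Then
\begin{equation}\label{E:count}
w_u(t)=a_u+2D_u(t)+n_u(t)-n_u(0).
\end{equation}
If all walkers start at $o$, then just before the $(j+1)$st departure from $u\ne o$, respectively from $o$,
\begin{equation}\label{E:lower}
w_u\ge a_u+2j+1,\qquad w_o\ge a_o+\max(j,2j+1-k).
\end{equation}
The first bound is an equality when the departing walker is alone at $u$.

Let $\eta$ be a tuple of paths from $o$, none having $o$ as an interior vertex, with edge counts $N_e$ and departure counts $D_u$. We define
\begin{equation}\label{E:Z}
Z(\eta)=\prod_e(a_e)_{N_e}\Big/\prod_{u\ne o}\prod_{j=0}^{D_u-1}(a_u+2j+1).
\end{equation}
For one such path, the LRRW begins with $\gamma$ with probability $\P^1(\gamma)=Z(\gamma)/a_o$.

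For positive conductances $x=(x_e)$, let $P^x$ be the Markov chain that leaves $u$ along $e$ with probability $x_e/x_u$. For $e=\{u,v\}$ put
\[
y_e(x)=\frac{x_e}{\sqrt{x_ux_v}},\qquad y^b=\prod_ey_e^{b_e}.
\]
For a path $\gamma$, the monomial $y^\gamma$ has the edge counts of $\gamma$ as exponents. The symmetric matrix $Y$ with entries $y_e$ fixes the vector $(\sqrt{x_v})$. For $\gamma$ from $u$ to $v$,
\begin{equation}\label{E:path}
P^x(\gamma)=y^\gamma\sqrt{x_v/x_u}.
\end{equation}

We use the following classical facts \cite{DF,KR}. For one LRRW on a finite graph, with weights $a$ and started at $o$, the vector $w(t)/t$ converges a.s.\ to a point $x$ of the open simplex, and given $x$ the walk has law $P^x$. The law $\mu_{a,o}$ of $x$, the \emph{mixing measure}, has a positive density. Its averages are written $\av{\cdot}_{a,o}$. Positivity of the density is used only for the last assertion of Theorem~\ref{T:finite}.

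\section{Changing the Initial Weights}

Put $h(\alpha,\beta)=2^{-\beta/2}\Gamma(\alpha)/\Gamma(\alpha+\beta/2)$. Part (iii) of the next lemma is the known conjugacy of the mixing measures (see \cite{DR}). Parts (i) and (ii) hold for any $k$ and any schedule, fair or not.

\begin{lemma}\label{L:change}
Let $b$ be a finitely supported function on $E$ with $a+b>0$.
\begin{enumerate}
\item[(i)] Almost surely, each $y_e(w(t))$ converges to a positive limit.
\item[(ii)] The laws of the system with initial weights $a$ and $a+b$ are equivalent.
\item[(iii)] If $G$ is finite then $y^b\,d\mu_{a,o}=\av{y^b}_{a,o}\,d\mu_{a+b,o}$, and
\begin{equation}\label{E:mom}
\av{y^b}_{a,o}=h\Big(\frac{a_o}2,b_o\Big)\prod_{u\ne o}h\Big(\frac{a_u+1}2,b_u\Big)\prod_e\frac{\Gamma(a_e+b_e)}{\Gamma(a_e)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_s$ be the vertex left at time $s$. The likelihood ratio of the two laws up to time $t$ is the nonnegative $\P$-martingale
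\[
L_t=\prod_e\frac{(a_e+b_e)_{N_e(t)}}{(a_e)_{N_e(t)}}\prod_{s<t}\frac{w_{u_s}(s)}{w_{u_s}(s)+b_{u_s}}.
\]
By \eqref{E:count}, $w_u=2j+O(1)$ at the $j$th departure from $u$. So the factor belonging to $u$, multiplied by $w_u(t)^{b_u/2}$, converges to a limit in $(0,\infty)$. So does the factor belonging to $e$, multiplied by $w_e(t)^{-b_e}$. Hence $L_t/y(w(t))^b$ converges to a limit in $(0,\infty)$ along every history.

Take $b=\pm\frac12a_e\mathbf 1_e$. By martingale convergence, both $y_e(w(t))$ and its inverse have finite limits, which is (i). It follows that $L_\infty>0$ a.s.\ for every $b$, so $\P$ is absolutely continuous with respect to the other law. By symmetry (ii) holds.

For one walker on a finite graph, the weight at the $(j+1)$st departure from $u$ is exactly $a_u+2j+\mathbf 1_{u\ne o}$. Stirling's formula then shows that $L_\infty$ is $y(x)^b$ divided by the right side of \eqref{E:mom}. By (ii), $L_\infty$ is the density of one law with respect to the other. This gives (iii).
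\end{proof}

We record two consequences. First, $w_e/w_u\ge y_e(w)^2$ for $u\in e$. So by (i) and connectivity, \emph{the ratio of any two given weights stays bounded in time}. By the conditional Borel--Cantelli lemma, a walker that leaves some vertex infinitely often is recurrent.

Second, in proving almost sure statements \emph{we may assume that all walkers start at $o$}. To see this, start them at $o$ and add a finite prefix to the schedule, during which walker $i$ goes to $o_i$ with positive probability. On that event what follows is the original system with finitely many weights changed, and (ii) applies.

\section{Exponential Decay of the Weights}\label{S:decay}

This section contains the main estimate for Theorem~\ref{T:loc}. We keep the assumptions of that theorem, start all walkers at $o$, and put $\eps=2K\bar a^{1/8}\le(2K)^{-11}$.

\begin{proposition}\label{P:decay}
Almost surely there is a finite $\xi$ such that for all $v$ and $t$,
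\[
w_v(t)\le\xi\big((2K)^{16}\bar a\big)^{|v|}w_o(t)+\xi(2K)^{8|v|}.
\]
\end{proposition}

The proposition comes from three lemmas, in which $G$ is finite and $v\ne o$ is fixed. Given $x$, let $q_o$ be the probability that $P^x$, started at $o$, hits $v$ before returning. Let $q_v$ be the same with $o$ and $v$ exchanged. Put
\[
R=x_v/x_o,\qquad g=1/q_v.
\]
A \emph{positive series of order $\beta$} is a countable sum $\sum c_by^b$ in which $c_b\ge0$, all $b_e\ge0$, and $b_o=\beta$ in every term.

\begin{lemma}\label{L:major}
There is a positive series $\Phi$ of order $1/4$ with $R^{1/8}\le\Phi$ and $\av\Phi_{a,o}\le C(K)\eps^{|v|-1}$. Also, $g^{1/8}$ is a positive series of order $0$, and $\av{g^{1/8}}_{a,o}\le C$.
\end{lemma}

\begin{lemma}\label{L:max}
If $F$ is a positive series of order $0$ or $1/4$, then
\[
\P\Big(\sup_t\av F_{w(t),o}>\lambda\Big)\le\frac{C(k,a_o)\av F_{a,o}}\lambda .
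\]
\end{lemma}

\begin{lemma}\label{L:acc}
For any positive weights $w$,
\[
w_v^{1/8}\le2w_o^{1/8}\av{R^{1/8}}_{w,o}+2\av{g^{1/8}}_{w,o}.
\]
\end{lemma}

Only Lemma~\ref{L:max} concerns several walkers, and only Lemma~\ref{L:major} needs small weights. Lemma~\ref{L:acc} says that $w_v/w_o$ is a reasonable estimator for $R$, up to an error measured by $g$.

\begin{proof}[Proof of Lemma~\ref{L:major}]
Let $\gamma=(v_0,\dots,v_n)$ be a simple path from $o$ to $v$. For one LRRW, let $\DD_\gamma$ be the event that each $v_i$, $i\ge1$, is first entered from $v_{i-1}$. In the language of \cite{ACK}, $\gamma$ is then the path of domination. These events partition the probability space. We first show that
\begin{equation}\label{E:ACK}
\av{R^{1/8}P^x(\DD_\gamma)}_{a,o}\le9^n\bar a^{(n-1)/2}.
\end{equation}
This is a version for vertices of the main estimate of \cite{ACK}, and we follow their argument.

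\medskip\noindent{\bf The estimator.}
Let $F_i$ be the number of departures from $v_{i-1}$ up to and including the first one to $v_i$. Let $B_i$ be the number of departures from $v_i$ up to and including the first one to $v_{i-1}$. Put $Q=\prod_{i=1}^nB_i/F_i$.

Given $x$, the variables $F_i$ and $B_i$ are geometric, with parameters $p_i$ and $p_i'$ satisfying $R=\prod p_i/p_i'$. Departures from different vertices are independent. A geometric variable $T$ with parameter $p$ has $\E(pT)^{1/2}\le1$. It also has $\E(pT)^{-1/2}\le2$, because $\P(pT\le s)\le s$. Applying Cauchy--Schwarz at each vertex gives
\begin{equation}\label{E:quenched}
\E^1(R/Q)^{1/4}=\E^1\prod_i\Big(\frac{p_iF_i}{p_i'B_i}\Big)^{1/4}\le2^{n/2}.
\end{equation}

Now use the reinforcement. We claim that
\begin{equation}\label{E:dyn}
\P^1(\DD_\gamma,\ F_i=f_i\text{ and }B_i\ge m_i\text{ for all }i)\le\bar a^{n-1}\prod_i\frac2{f_i\sqrt{m_i}}.
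\end{equation}
Suppose the past is still compatible with this event. At the $f_i$th departure from $v_{i-1}$, the edge to $v_i$ has its initial weight. So it is chosen with probability at most $\bar a/f_i$ if $i\ge2$, and at most $1/f_1$ if $i=1$. At the $j$th departure from $v_i$, $i\ge1$, the edge to $v_{i-1}$ has weight at least $1$, and the total weight is $a_{v_i}+2j-1\le2j$. So that edge is avoided with probability at most $1-\frac1{2j}$. We have
\begin{equation}\label{E:wallis}
\prod_{j<m}\Big(1-\frac1{2j}\Big)\le\prod_{j<m}\sqrt{\frac j{j+1}}=m^{-1/2}.
\end{equation}
At most one departure from $v_i$ is subject to both requirements. There we keep only the first bound, at the cost of a factor $2$. Multiplying the conditional probabilities gives \eqref{E:dyn}.

Since $B^{1/4}\le\sum_{m\le B}m^{-3/4}$ and $\sum_mm^{-5/4}\le5$, we obtain $\E^1[Q^{1/4};\DD_\gamma]\le50^n\bar a^{n-1}$. Together with \eqref{E:quenched} and Cauchy--Schwarz, this proves \eqref{E:ACK}. There are at most $K^n$ paths of length $n$, so summing \eqref{E:ACK} also gives $\av{R^{1/8}}_{a,o}\le18K$.

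\medskip\noindent{\bf The majorant.}
By the Aldous--Broder theorem (see \cite[Chapter 4]{LP}), the first entrance edges of $P^x$ form a spanning tree whose probability is proportional to the product of its conductances. The event $\DD_\gamma$ says that this tree contains $\gamma$. The Laplacian has entries $\sqrt{x_u}\,(I-Y)_{uz}\sqrt{x_z}$, so the matrix-tree theorem gives
\[
H_\gamma:=R^{1/2}P^x(\DD_\gamma)=y^\gamma\,\frac{\det(I-Y_{V\setminus\gamma})}{\det(I-Y_{V\setminus o})},
\]
where subscripts denote principal submatrices. The spectral radius of $Y_{V\setminus o}$ is less than $1$. Hence the logarithm of the ratio of determinants is
\[
\sum_{l\ge1}\frac1l\big(\tr Y_{V\setminus o}^l-\tr Y_{V\setminus\gamma}^l\big).
\]
This is a sum over closed walks that avoid $o$ and meet $\gamma$, so it is a positive series of order $0$. Exponentiating, we see that $H_\gamma^{1/4}$ is a positive series of order $1/4$.

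Let $\Phi=\sum_\gamma H_\gamma^{1/4}$. Since $\sum_\gamma H_\gamma=R^{1/2}$, we have $\Phi\ge R^{1/8}$. By H\"older's inequality and \eqref{E:ACK},
\[
\av{H_\gamma^{1/4}}_{a,o}\le\av{R^{1/8}P^x(\DD_\gamma)}_{a,o}^{1/4}\,\av{R^{1/8}}_{a,o}^{3/4}\le2^n\bar a^{(n-1)/8}(18K)^{3/4}.
\]
Summing over paths of length $n\ge|v|$ gives the bound on $\av\Phi_{a,o}$.

\medskip\noindent{\bf The error term.}
By \eqref{E:path}, $\rho=1-q_v$ is the sum of $y^\gamma$ over excursions from $v$ that avoid $o$. Therefore $g^{1/8}=\sum_n(1/8)_n\rho^n/n!$ is a positive series of order $0$. Each monomial of $\rho^n$ has $b_o=0$ and $b_v=2n$. Comparing \eqref{E:mom} for the starting points $o$ and $v$ gives, for any weights,
\begin{equation}\label{E:root}
\av{\rho^n}_{a,o}=\frac{(a_v/2)_n}{((a_v+1)/2)_n}\,\av{\rho^n}_{a,v}.
\end{equation}
Here $\rho\le1$ and $a_v\le1$, so by \eqref{E:wallis} this is at most $(n+1)^{-1/2}$. As $(1/8)_n/n!=O(n^{-7/8})$, the series of means converges.
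\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:max}]
Let $\beta$ be the order of $F$, and let $b\ge0$ have $b_o=\beta$. Define
\[
\theta_u(t)=\frac{a_u+1}2+D_u(t),\qquad r(t)=\prod_{s<t:\,u_s=o}\frac{w_o(s)}{w_o(s)+\beta},
\]
\[
M_t(b)=r(t)\prod_{u\ne o}h(\theta_u(t),b_u)\prod_e\frac{\Gamma(w_e(t)+b_e)}{\Gamma(w_e(t))}.
\]
When a walker leaves $u$, the last product is multiplied on average by
\[
\sum_{e\ni u}\frac{w_e}{w_u}\Big(1+\frac{b_e}{w_e}\Big)=1+\frac{b_u}{w_u}.
\]
If $u=o$, the change in $r$ cancels this exactly. If $u\ne o$, then $h(\theta_u,b_u)$ is divided by $1+b_u/(2\theta_u)$, and $w_u\ge2\theta_u$ by \eqref{E:lower}. Hence $M_t(b)$ is a supermartingale. Note that the sign of $b_u$ was essential.

Now compare $M_t(b)$ with formula \eqref{E:mom} for the weights $w(t)$. The function $h(\cdot,b_u)$ is non-increasing, and $(w_u(t)+1)/2\ge\theta_u(t)$ for $u\ne o$. At $o$, \eqref{E:lower} gives
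\[
r(t)\ge c\,(D_o(t)+1)^{-\beta/2}\ge c\,w_o(t)^{-\beta/2}\ge c\,h(w_o(t)/2,\beta).
\]
Thus $\av{y^b}_{w(t),o}\le CM_t(b)$ and $M_0(b)\le C\av{y^b}_{a,o}$, with $C$ depending only on $k$ and $a_o$. The lemma follows from the maximal inequality for the nonnegative supermartingale $\sum_bc_bM_t(b)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:acc}]
Consider the paths $\gamma$ from $o$ to $v$ whose interior avoids both. Let $A=\sum y^\gamma$ and $\kappa=\sum Z(\gamma)$, where $Z$ is formed with the weights $w$. By \eqref{E:path} and path reversal,
\begin{equation}\label{E:A}
A=q_oR^{-1/2}=q_vR^{1/2}.
\end{equation}
An LRRW from $o$ follows $\gamma$ with probability $Z(\gamma)/w_o$, and one from $v$ follows its reverse with probability $Z(\gamma)/w_v$. Hence $\av{q_o}_{w,o}=\kappa/w_o$ and $\av{q_v}_{w,v}=\kappa/w_v$. By \eqref{E:root} with $n=1$, the latter gives $\av{q_v}_{w,o}=(\kappa+1)/(w_v+1)$. Finally, \eqref{E:mom} and the inequality $\Gamma(\alpha+\frac12)\le\sqrt\alpha\,\Gamma(\alpha)$ give
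\[
\av A_{w,o}=\kappa\,h\Big(\frac{w_o}2,1\Big)h\Big(\frac{w_v+1}2,1\Big)\ge\frac\kappa{\sqrt{w_o(w_v+1)}}.
\]
Expanding the square and using \eqref{E:A}, we get
\[
\Big\langle q_v\big(\sqrt{w_v+1}-\sqrt{w_oR}\big)^2\Big\rangle_{w,o}\le(\kappa+1)+\kappa-2\kappa=1.
\]
So with $\mu_{w,o}$-probability at least $3/4$ we have $\sqrt{w_v}\le\sqrt{w_oR}+2\sqrt g$, and then $w_v^{1/8}\le(w_oR)^{1/8}+2^{1/4}g^{1/8}$. Averaging over this event proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:decay}]
On a finite graph, apply Lemma~\ref{L:max} to $\Phi$ with $\lambda=(2K\eps)^{|v|}$, and to $g^{1/8}$ with $\lambda=(2K)^{|v|}$. By Lemmas~\ref{L:major} and \ref{L:acc}, outside an event of probability $C(K,k,\bar a,a_o)(2K)^{-|v|}$,
\[
w_v(t)^{1/8}\le2(2K\eps)^{|v|}w_o(t)^{1/8}+2(2K)^{|v|}\qquad\text{for all }t.
\]
Before time $n$, the system on $G$ agrees with the system on the ball of radius $n$. So the same bound holds on infinite graphs. At most $K^r$ vertices have $|v|=r$, so by Borel--Cantelli the inequality fails for only finitely many $v$. For these, $w_v(t)/w_o(t)$ is bounded by Lemma~\ref{L:change}. Since $(2K\eps)^8=(2K)^{16}\bar a$, we are done.
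\end{proof}

\section{Recurrence}

All walkers start at $o$ in this section. We number their excursions from $o$ in the order in which they begin.

\subsection{Laying a Path in Advance}

Let $\gamma$ be a path from $o$ to $v$ that does not return to $o$, and suppose it visits $v$ exactly $I+1$ times. Let $\mathcal E$ be the event that the $j$th excursion begins with $\gamma$. On $\mathcal E$, stop the system when $\gamma$ is completed. Call the moves along $\gamma$ in that excursion \emph{red}, and all other moves \emph{blue}. Let $J$ be the number of blue departures from $v$.

\begin{lemma}\label{L:lay}
On any graph and with any weights,
\[
\E\Big[\Big(1+\frac J{I+1}\Big)^{-1};\ \mathcal E\Big]\le\P^1(\gamma).
\]
\end{lemma}

\begin{proof}
Define an auxiliary process $\P^\gamma$ with the same schedule. In it, the walker that begins the $j$th excursion is forced to follow $\gamma$. Blue moves are chosen as if all the crossings of $\gamma$ had been added to the weights at time $0$, and red moves add nothing further.

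Let $\omega$ be a stopped history in $\mathcal E$. In both $\P(\omega)$ and $\P^1(\gamma)\P^\gamma(\omega)$, the numerators of the transition probabilities multiply to $\prod_e(a_e)_{N_e}$. Comparing denominators gives $\P(\omega)=\P^1(\gamma)\P^\gamma(\omega)\prod_u\rho_u$, where
\[
\rho_u=\prod_{\text{red departures}}\frac{a_u+p}{a_u+p+q}\ \prod_{\text{blue departures}}\frac{a_u+P+q}{a_u+p+q}.
\]
Here $p$ and $q$ count the red and blue crossings of edges at $u$ before the departure in question, and $P$ is the final value of $p$.

Let $u\ne o$, and consider a departure from $u$ that is preceded by $i$ red and $l$ blue ones. If it is red then $p=2i+1$ and $q\ge2l$. If it is blue then $p\ge2i$ and $q\ge2l+1$. Inserting these lower bounds can only increase $\rho_u$. With $I_u$ red and $J_u$ blue departures in all, we get
\[
\rho_u\le\frac{\prod_{i<I_u}(a_u+2i+1)\prod_{l<J_u}(a_u+P+2l+1)}{\prod_{s<I_u+J_u}(a_u+2s+1)}.
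\]
For $u\ne v$ we have $P=2I_u$, and this bound is $1$. For $u=v$ we have $I_u=I$ and $P=2I+1$, and the bound is
\[
\prod_{l<J}\Big(1+\frac1{a_v+2I+2l+1}\Big)\le\prod_{l<J}\Big(1+\frac1{I+1+l}\Big)=1+\frac J{I+1}.
\]
At $o$ we have $P=1$. The $j-1$ blue departures before the red one contribute at most $\prod_{l<j-1}(1+\frac1{a_o+l})=(a_o+j-1)/a_o$. The red departure contributes at most the inverse of this, and later departures contribute $1$. So $\rho_o\le1$. Summing over $\omega$ and using $\sum_\omega\P^\gamma(\omega)\le1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:phase}(i)]
It suffices to show that for each $j$, a.s.\ the $j$th excursion does not last forever. Then every walker leaves $o$ infinitely often, and so is recurrent.

Call the $n$th step of this excursion \emph{good} if it takes place, does not end at $o$, and has $J\le L(I+1)$, where $I$ and $J$ refer to the path formed by the first $n$ steps. Summing Lemma~\ref{L:lay} over paths of length $n$ gives
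\[
\P(\text{step $n$ is good})\le(1+L)\,\P^1(\text{no return to $o$ in $n$ steps}),
\]
which tends to $0$. By Fatou's lemma, the good steps a.s.\ have lower density $0$.

Suppose the excursion lasts forever, and let $\tau_n$ be the time at which its $n$th step is completed. By fairness, $\tau_n\le C_0n$ for large $n$, where $C_0$ depends only on the schedule. Among the first $n$ steps, consider those that end at a given $v$ and are not good. Looking at the last of them shows that their number is at most $D_v(\tau_n)/L$. Summing over $v$, at most $C_0n/L$ of the first $n$ steps are not good. For $L=2C_0$ the good steps therefore have lower density at least $1/2$, a contradiction.
\end{proof}

\subsection{Positive Recurrence for Small Weights}

\begin{proof}[Proof of Theorem~\ref{T:loc}]
The second term in Proposition~\ref{P:decay} grows with $|v|$, so we must first bound the range. By \eqref{E:A}, $q_o\le\min(1,R)\le R^{1/8}$. Applying Lemma~\ref{L:major} in a ball of radius $r+1$ and summing over $|v|=r$ gives
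\[
\P^1(\text{distance $r$ is reached before returning to }o)\le C(K\eps)^r.
\]
When the system first reaches distance $r$, nobody has left the vertex it arrives at, so $J=0$. By Lemma~\ref{L:lay}, the probability that this happens in one of the first $(2K)^{10r}$ excursions is at most $C((2K)^{10}K\eps)^r\le C2^{-r}$. Hence, a.s., the largest distance $r_t$ reached by time $t$ satisfies $(2K)^{10r_t}=O(t)$.

Only vertices with $|v|\le r_t$ have $N_v(t)>0$. So Proposition~\ref{P:decay} gives, for every $r$,
\[
\sum_{|v|>r}N_v(t)\le\xi\,(a_o+t)\sum_{n>r}\big(K(2K)^{16}\bar a\big)^n+O(t^{9/10}).
\]
Thus the probability vectors $N(t)/t$ on $E$ are tight.

Every limit point $W$ is positive, since ratios of weights stay bounded. It also satisfies $y(W)=\lim y(w(t))$. If $W'$ is another limit point, then $\sqrt{W'_v/W_v}$ is a positive harmonic function for $P^W$, because $Y$ fixes both $(\sqrt{W_v})$ and $(\sqrt{W_v'})$. The chain $P^W$ has finite total conductance, so it is recurrent and the function is constant. Hence $W'_v=W_v$ for all $v$, and $W'=W$ because $y(W')=y(W)$. This proves convergence. The decay of $W$ now follows from Proposition~\ref{P:decay}.

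By fairness, the empirical distributions of the positions of each walker, taken along its own moves, are tight as well. Its transition probabilities converge to those of $P^W$. The law of large numbers for bounded martingale differences, applied to finitely supported test functions, shows that every limit point is stationary for $P^W$. So it equals $(W_v/2)_v$.
\end{proof}

\section{Transience}

Here we use the function $Z$ of \eqref{E:Z}, which is symmetric in the paths of a tuple. By \eqref{E:lower}, it bounds the probability of any interleaving of these paths, apart from the denominators at $o$.

Call a path from $o$ \emph{$\ell$-complete} if it ends the first time it returns to $o$ or reaches distance $\ell$. Let $\eta$ consist of $j$ such paths, and let $\eta'$ be one more. Then $Z(\eta,\eta')/Z(\eta)$ equals $w_o$ times the probability that an LRRW begins with $\eta'$, where the initial weights $w$ are $a$ plus the edge counts of $\eta$. Since $w_o\le a_o+2j$,
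\begin{equation}\label{E:sum}
\sum_{\eta'\ \ell\text{-complete}}Z(\eta,\eta')\le(a_o+2j)\,Z(\eta).
\end{equation}

\subsection{A State from Which All Walkers Can Escape}

\begin{proof}[Proof of Theorem~\ref{T:phase}(ii)]
With positive probability the single LRRW pays a last visit to $o$. By Lemma~\ref{L:change}(ii), it follows that $p:=\P^1(\text{no return to }o)>0$.

For $r\ge2$, let $\cA_r$ be the set of $r$-complete paths that end at distance $r$. We claim that
\begin{equation}\label{E:low}
\sum_{\zeta\in\cA_r^k}Z(\zeta)\ge(a_op)^k.
\end{equation}
Delete the edges with both ends at distance $r$ or more, and glue the sphere of radius $r$ to $o$, keeping parallel edges. Let $a_*$ be the total initial weight at the glued vertex. The LRRW on this finite graph is recurrent. Its first $j$ excursions are $\eta$ with probability $Z(\eta)/\prod_{i<j}(a_*+2i)$, so the sequence of excursions is exchangeable. By de Finetti's theorem and Jensen's inequality, the first $k$ of them all lie in $\cA_r$ with probability at least the $k$th power of $\sum_{\gamma\in\cA_r}Z(\gamma)/a_*$. Since $\sum_{\gamma\in\cA_r}Z(\gamma)\ge a_op$, this gives \eqref{E:low}.

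Return to $G$. For $\zeta\in\cA_r^k$, put the walkers at the ends of the $k$ paths and add the edge counts of $\zeta$ to the weights. Let $U(\zeta)$ be the supremum, over all schedules, fair or not, of the probability that some walker then visits $o$.

Fix a schedule and $\ell>r$. If a walker visits $o$ before any walker reaches distance $\ell$, abandon the schedule at that moment. Run the others one at a time, each until it hits $o$ or distance $\ell$. This takes finitely many moves, by Lemma~\ref{L:change}. The outcome is a $k$-tuple $\eta$ of $\ell$-complete paths extending $\zeta$, at least one of which ends at $o$. The tuple determines the whole history, which by \eqref{E:lower} has probability at most $Z(\eta)/Z(\zeta)$. Hence
\[
Z(\zeta)U(\zeta)\le\liminf_{\ell\to\infty}\sum_\eta Z(\eta),
\]
where the sum is over all such tuples. Each $\eta$ extends only one $\zeta$. Sum over $\zeta$, choose a path of $\eta$ that ends at $o$, and sum out the other $k-1$ paths by \eqref{E:sum}. This gives
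\[
\sum_{\zeta\in\cA_r^k}Z(\zeta)U(\zeta)\le k(a_o+2k)^{k}\,\P^1(\text{the first excursion is finite and reaches distance }r).
\]
The right side tends to $0$ as $r\to\infty$. Comparing with \eqref{E:low}, we find a $\zeta$ with $U(\zeta)<1$.

It remains to make use of this state under the given schedule. Let $z_1,\dots,z_k$ be the ends of $\zeta$. Take $t$ so large that for each $i$, the number $t_i$ of moves of walker $i$ before time $t$ is at least $\dist(o_i,z_i)$. Starting from $\zeta$, use the schedule that first gives $t_i-\dist(o_i,z_i)$ moves to each walker $i$, and then continues with $\sigma_t,\sigma_{t+1},\dots$. It avoids $o$ with positive probability.

So there are positions $z_i'$, joined to $o_i$ by paths of length $t_i$, from which $\sigma_t,\sigma_{t+1},\dots$ avoids $o$ with positive probability. This holds for weights that differ from $a$ on finitely many edges. The original system is at these positions at time $t$ with positive probability. By Lemma~\ref{L:change}(ii), with positive probability it visits $o$ only finitely often. Ratios of weights stay bounded, so on that event every vertex is visited finitely often.
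\end{proof}

\subsection{Large Weights on $\Z^d$}

\begin{proof}[Proof of Theorem~\ref{T:as}]
Start all walkers at $o=0$, and let $s_m=\P^1(\text{at least $m$ returns to }o)$. Suppose that $m+k$ departures from $o$ occur before distance $\ell$ is reached. At that moment at least $m$ excursions are finished. Complete the unfinished ones one at a time, as above. We get $m+k$ paths that are $\ell$-complete, at least $m$ of which end at $o$. By \eqref{E:lower}, such a tuple $\eta$ has probability at most
\[
Z(\eta)\Big/\Big(a_o^k\prod_{j<m}(a_o+2j)\Big).
\]
The sum of $Z$ over $m$-tuples of paths that return to $o$ is at most $s_m\prod_{j<m}(a_o+2j)$. Choose the places of the $k$ remaining paths, sum these out by \eqref{E:sum}, and let $\ell\to\infty$. We obtain
\[
\P(\text{at least $m+k$ departures from }o)\le Cm^{2k}s_m.
\]
So it suffices to show that $s_m=O(m^{-l})$ for $l=2k+1$.

We quote \cite[Theorems 2--4]{DST}. The LRRW on the box $[-n,n]^d$ is a mixture of Markov chains with conductances $x_{uv}=\omega_{uv}e^{\varphi_u+\varphi_v}$, where the $\omega_e$ are independent $\mathrm{Gamma}(a,1)$ variables. If $a$ is large in terms of $d$ and $l$, then $\E\cosh^{3l}(\varphi_u-\varphi_v)\le2$ for all $n$, $u$ and $v$. If also $a>3l$, H\"older's inequality shows that $\|x_o/x_e\|_l\le C$, uniformly in $n$ and $e$.

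Let $p_n$ be the probability under $P^x$ of reaching the boundary of the box before returning to $o$. Take a unit flow $\theta$ from $o$ to infinity with $\sum\theta_e^2<\infty$. Thomson's principle \cite{LP} gives $1/p_n\le\sum_e\theta_e^2x_o/x_e$, so $\|1/p_n\|_l\le C$. Therefore
\[
s_m=\lim_n\E(1-p_n)^m\le\sup_n\,l!\,\E(mp_n)^{-l}\le Cm^{-l}.\qedhere
\]
\end{proof}

\section{Finite Graphs}

We use the criterion of Kabanov, Liptser and Shiryaev \cite[Chapter VII, \S6]{Sh}. Let $\P$ and $\Q$ be laws of sequences in a finite alphabet that charge the same finite histories, and let $p_t$ and $q_t$ be the conditional laws of the next symbol. If $\sum_t\sum_e(\sqrt{p_t(e)}-\sqrt{q_t(e)})^2$ is finite almost surely under both laws, then $\P$ and $\Q$ are equivalent.

\begin{proof}[Proof of Theorem~\ref{T:finite}]
Under $\Q$, with $x\sim\mu_{a,o}$, the ergodic theorem gives $w(t)/t\to x$. Under $\P$, ratios of weights stay bounded. So under both laws, a.s., $w_e(t)\ge ct$ for all $e$ and $t$, with a random $c>0$. We will show that along any such history $|q_t(e)-p_t(e)|=O(t^{-2/3})$. As $p_t(e)$ is bounded below on the available edges, the criterion then applies. The last assertions of the theorem hold under $\Q$, and hence under $\P$.

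First we change the starting point in the mixing measure. Condition an LRRW with weights $w$ to begin with a path $\gamma$ from $o$ to $u$, and let $b$ be the edge counts of $\gamma$. By \eqref{E:path}, $\mu_{w+b,u}$ is proportional to $y^b\sqrt{x_u/x_o}\,\mu_{w,o}$. By Lemma~\ref{L:change}(iii) it is also proportional to $y^b\mu_{w,u}$. Thus $\mu_{w,u}$ is proportional to $\sqrt{x_u/x_o}\,\mu_{w,o}$.

At time $t$, let the walkers be at $z_1,\dots,z_k$, let $u$ be the position of the walker about to move, and write $w=w(t)$. By \eqref{E:path} and Lemma~\ref{L:change}(iii), the $\Q$-law of $x$ given the history is proportional to $T\mu_{w,u}$, where
\[
T(x)=\sqrt{x_o/x_u}\,\prod_i\sqrt{x_{z_i}/x_{o_i}}.
\]
Since $p_t(e)=w_e/w_u=\av{x_e/x_u}_{w,u}$,
\begin{equation}\label{E:cov}
q_t(e)-p_t(e)=\frac{\mathrm{Cov}_{w,u}(T,\,x_e/x_u)}{\av T_{w,u}}.
\end{equation}

Let $f$ be either $T$ or $x_e/x_u$; only finitely many such functions occur. Put $\Delta=\max_e|y_e(x)-y_e(w)|\le1$ and $\Pi=\prod_ey_e(x)^{-1}\ge1$. For each fixed $b$, formula \eqref{E:mom} gives $\av{y^b}_{w,u}=y(w)^b(1+O(1/t))$. So $\av{\Delta^2}_{w,u}=O(1/t)$, and each fixed moment of $\Pi$ is bounded for large $t$.

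The vector $(\sqrt{x_v})$ is the Perron eigenvector of $Y$, which depends smoothly on the positive entries $y_e$. Hence $|f(x)-f(w)|\le C\Delta$ when $\Delta$ is small. Ratios of adjacent vertex weights are at most $\Pi^2$, so in general $f(x)\le\Pi^C$. Together these give $|f(x)-f(w)|\le C\Delta\Pi^C$. By H\"older's inequality,
\[
\av{|f(x)-f(w)|^2}_{w,u}\le C\av{\Delta^3}_{w,u}^{2/3}\av{\Pi^{6C}}_{w,u}^{1/3}=O(t^{-2/3}).
\]
Thus the covariance in \eqref{E:cov} is $O(t^{-2/3})$. The denominator is $T(w)+o(1)$, which is bounded below. This proves the estimate, and the theorem.
\end{proof}

\end{document}
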